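\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Lam}{\varLambda}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title[The Saito--Sato theorem]{A short proof of the Saito--Sato theorem
on zero-cycles over $p$-adic fields}
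\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Consider a $p$-adic field $k$ and a variety $V$ over $k$ which is smooth,
projective and geometrically integral. Write $A_0(V)$ for the kernel of the
degree map on the Chow group $\CH_0(V)$. Call an abelian group
\emph{$p'$-divisible} if multiplication by each integer prime to $p$ is
surjective on it. When $V$ is a curve, Mattuck's theorem \cite{Ma}, applied to
the Jacobian, shows that $A_0(V)$ is $p'$-divisible up to a finite summand.
Colliot-Th\'el\`ene \cite{CT} asked whether this persists in higher dimension.
Saito and Sato \cite[Theorem 0.3]{SS} gave the following answer, under a normal
crossings hypothesis on the model.

\begin{thm}[{\bf Theorem \ref{finite}}]\label{finiteintro}
If $V$ has a regular projective flat model over the ring of integers of $k$,
then $A_0(V)$ splits as a finite group plus a $p'$-divisible group.
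\end{thm}

Their main theorem concerns the model itself. Let $R$ be an excellent henselian
discrete valuation ring, $F$ its residue field, and $n\ge1$ an integer
invertible in $F$. Let $X$ be a regular scheme, projective and flat over $R$, of
pure dimension $d+1$, and let $Y$ be its reduced special fiber.

\begin{thm}[{\bf Theorem \ref{main}}]\label{mainintro}
For $F$ finite or separably closed, the cycle map
\[ \rho_X:\CH_1(X)/n\longrightarrow H^{2d}_{\text{\rm\'et}}(X,\bZ/n\bZ(d)) \]
is an isomorphism.
\end{thm}

This is \cite[Theorem 0.6]{SS} when $Y$ has simple normal crossings. Our purpose
is to give a short proof of both theorems. It needs no condition on $Y$, and a
separably closed $F$ may be imperfect.

The proof in \cite{SS} combines Kato homology, a vanishing theorem resting on
Deligne's weights, a Bertini theorem over $R$, resolution of embedded curves and
the Merkurjev--Suslin theorem. Bloch simplified it in the appendix to \cite{EW}.
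The normal crossings hypothesis is already removed in \cite{EW}, by means of
alterations, so we claim no novelty for the statements. Kerz, Esnault and
Wittenberg \cite{KEW} extended Bloch's method to perfect residue fields, for $Y$
with simple normal crossings. Their argument retains the Bertini theorem over
$R$ and the resolution of embedded curves. For finite $F$, the case needed for
Theorem \ref{finiteintro}, it reaches \'etale cohomology through the cdh motivic
cohomology of $Y$ and the Kato conjecture proved by Kerz and Saito. Binda and
Krishna \cite{BK} treated arbitrary $Y$, using Bertini theorems over $R$ and the
Levine--Weibel Chow group, and recovered Theorem \ref{mainintro} for
algebraically closed $F$.

We share with \cite{EW}, \cite{KEW} and \cite{BK} the plan of lifting closed
points of a dense regular open subscheme $U\subset Y$ to curves on $X$. This
gives a surjection
\[ \lambda:Z_0(U)\longrightarrow \CH_1(X)/n . \]
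From Bloch we also take the device of embedding a normalized curve in
$\bP^N_X$. Three ingredients shorten the rest.

The first is that the auxiliary surfaces need not be regular. On \emph{any}
closed subscheme $S\subset X$, Kummer theory and proper base change detect on
$S\cap Y$ whether a line bundle is an $n$-th power. We may therefore write down
local equations and take the closure, whatever its singularities. For example,
two lifts of a point are compared by changing their equations one at a time
(\S\ref{sect2}). This removes all Bertini theorems over $R$, resolution and
alterations. The case of a separably closed field is then nearly immediate.

The other two ingredients serve for finite $F$. Each homomorphism
$\CH_1(X)\to\bZ/n\bZ$ gives, through $\lambda$, a function on the closed points
of $U$ which on every curve comes from a character of the fundamental group. An
argument of Wiesend \cite{Wi}, \cite{KS} shows that such a function comes from a
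character on a dense open subscheme. Since we are free to shrink $U$, this
generic statement suffices. It requires no ramification theory, and we prove it
in full in \S\ref{sect5}. Finally, a single complete intersection curve accounts
for the difference between the cohomology of $Y$ and the compactly supported
cohomology of $U$ (Proposition \ref{boundary}). These two steps take the place
of the Kato conjecture in \cite{KEW}, and of weights and the Merkurjev--Suslin
theorem in \cite{SS}.

Apart from basic algebraic geometry and intersection with divisors, the proof of
Theorem \ref{mainintro} uses only the facts listed in \S\ref{sect1}. They are
standard properties of \'etale cohomology, the Chebotarev theorem, and the
Bertini theorem over a finite field. Theorem \ref{finiteintro} is deduced in
\S\ref{sect7} with the help of theorems of Katz--Lang and Mattuck. No result of
\cite{SS}, \cite{EW}, \cite{KEW} or \cite{BK} is used.

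\section{Cycle map and standard facts}\label{sect1}

Let $R,F,n,X,Y$ be as in the introduction, and put $\Lam:=\bZ/n\bZ$. Cohomology
is \'etale, dimension is Krull dimension, and intersections of subschemes are
scheme-theoretic. We use Chow groups of projective $R$-schemes, with proper
push-forward and first Chern classes, as in \cite[\S20.1]{Ful}.

A regular closed subscheme $Z$ of codimension $c$ in a regular scheme has a class
in $H^{2c}_Z(-,\Lam(c))$. Where $Z$ is cut out by $c$ equations, this class is
the cup product of the classes of the corresponding divisors \cite[\S1.1]{Fuj}.
The map $\rho_X$ is the usual cycle map, whose construction rests on absolute
purity. All we need to know about it is that it sends a regular curve to its
class.

\begin{thm}[{\bf Theorem \ref{mainintro}}]\label{main}
If $F$ is finite or separably closed, then
$\rho_X:\CH_1(X)/n\to H^{2d}(X,\Lam(d))$ is an isomorphism.
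\end{thm}

We may assume that $X$ is connected. For $d=0$ the map is the identity of
$\Lam$, so we assume $d\ge1$. Then $Y$ is a Cartier divisor on $X$, of pure
dimension $d$. Throughout, $U$ denotes an \emph{arbitrary} dense regular open
subscheme of $Y$, and $D:=Y-U$ carries the reduced structure.

A \emph{variety} is a separated scheme $W$ of finite type over $F$. We write
$Z_0(W)$ for the free abelian group on its closed points. A morphism $g$ of
varieties acts on zero-cycles by $g_*[x]=[\kappa(x):\kappa(g(x))]\,[g(x)]$. For
$W$ regular of pure dimension $e$, the classes of closed points define
\[ \cl_W:Z_0(W)\longrightarrow H^{2e}_c(W,\Lam(e)). \]
We will use the following facts. For (A)--(C) see \cite[X, XII, XVIII]{SGA4} and
\cite[Cycle]{SGA45}.

\begin{enumerate}
\item[(A)] For a closed subscheme $S\subset X$, the restriction
$H^r(S,\Lam(i))\to H^r(S\cap Y,\Lam(i))$ is bijective. A variety $W$ has
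$H^r(W,\Lam(i))=0$ for $r>2\dim W$ if $F$ is separably closed, and for
$r>2\dim W+1$ if $F$ is finite.

\item[(B)] Let $F$ be separably closed and $W$ regular and connected of
dimension $e$. The trace identifies $H^{2e}_c(W,\Lam(e))$ with $\Lam$, and
$\cl_W$ with the degree. The degree of a closed point is a power of the
characteristic exponent of $F$, hence a unit in $\Lam$.

\item[(C)] Let $F$ be finite and $W$ smooth of pure dimension $e$. The finite
groups $H^r_c(W,\Lam(i))$ and $H^{2e+1-r}(W,\Lam(e-i))$ are dual, and Gysin maps
of smooth closed subvarieties are dual to restriction maps. In particular
$\cl_W(x)$ pairs with $\omega\in H^1(W,\Lam)$ to give the value
$\omega(\Frob_x)$ on a Frobenius element at $x$.

\item[(D)] (Chebotarev, \cite[Theorem 7]{Se}.) Let $F$ be finite and $W$ smooth
and connected of positive dimension. Each conjugacy class in a finite quotient
of $\pi_1(W)$ is the Frobenius class of a closed point. By (C), $\cl_W$ is
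therefore surjective.

\item[(E)] (Bertini, \cite[Theorem 1.2]{Po} and \cite[Theorem 1.1]{CP}.) Let $F$
be finite and $W\subset\bP^N_F$ a smooth subscheme of pure dimension $e\ge2$.
Prescribe an element of $\cO_{\bP^N,y}/\fm_y^2$ at each point $y$ of a finite
set $\varSigma$ of closed points of $\bP^N_F$. There is a hypersurface $H$,
having local equations with these residues, such that $(W-\varSigma)\cap H$ is
smooth of pure dimension $e-1$. If $W$ is geometrically irreducible, $W\cap H$
can be taken geometrically irreducible as well. (The first set of conditions has
positive density, and the last has density one.)
\end{enumerate}

\section{Rigidity}\label{sect2}

In this section and the next, $F$ is arbitrary. A \emph{curve on $X$} is an
integral closed subscheme of dimension one. It is \emph{horizontal} if it does
not lie in $Y$. A horizontal curve is finite over the henselian ring $R$, so it
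has exactly one closed point.

\begin{const}\label{const}
Let $x\in Y$ be a closed point, $(A,\fm)$ the local ring of $X$ at $x$, and
$t\in A$ an equation of $Y$. Let $a=(a_1,\dots,a_d)$ be a sequence such that the
ideal $(t,a)$ is $\fm$-primary. Then $t,a_1,\dots,a_d$ is a regular sequence in
any order. Put
\[ Z(a):=\Spec\bigl(A/(a)\bigr). \]
This is a \emph{closed} subscheme of $X$. Indeed, the components of its
schematic closure are horizontal curves through $x$. So the closure has no closed
point but $x$, and equals the spectrum of its local ring $A/(a)$ at $x$.

Consequently, if $S\subset X$ is a closed subscheme whose ideal at $x$ is
generated by all the $a_i$ but one, then $Z(a)$ is an effective Cartier divisor
on $S$. It restricts to the Cartier divisor $\Spec(A/(t,a))$ on $S\cap Y$.
\end{const}

\begin{prop}\label{rigid}
The class of $Z(a)$ in $\CH_1(X)/n$ depends only on the ideal $(t,a)$.
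\end{prop}

The proof uses the following lemma, in which $S$ may be singular, reducible or
non-reduced.

\begin{lem}\label{kummer}
Let $S\subset X$ be a closed subscheme and $E$ a Cartier divisor on $S$, such
that the components of $S$ which meet the support of $E$ have dimension two. If
$c_1(\cO_S(E))$ restricts to zero in $H^2(S\cap Y,\Lam(1))$, then $[E]=0$ in
$\CH_1(X)/n$.
\end{lem}

\begin{proof}
The Kummer sequence and (A) give
\[ \Pic(S)/n\hookrightarrow H^2(S,\Lam(1))\simeq H^2(S\cap Y,\Lam(1)). \]
Hence $\cO_S(E)\simeq M^{\otimes n}$ for a line bundle $M$ on $S$. If $\sigma$
is the two-dimensional part of the fundamental cycle of $S$, then
$[E]=c_1(\cO_S(E))\cap\sigma=n\,(c_1(M)\cap\sigma)$ in $\CH_1(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose $(t,a)=(t,b)$. In $A/(t)$ the sequences $a$ and $b$ generate the same
ideal of height $d$, so both are minimal systems of generators. They differ by
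an element of $\mathrm{GL}_d(A/(t))$, which lifts to $\mathrm{GL}_d(A)$. Thus,
without changing $Z(a)$, we may assume $a_i\equiv b_i \pmod t$ for all $i$.
Passing from $a$ to $b$ one entry at a time, we may also assume $a_i=b_i$ for
$i<d$. Let $S$ be the schematic closure of $\Spec(A/(a_1,\dots,a_{d-1}))$ in
$X$. It has pure dimension two, and $Z(a)$ and $Z(b)$ are Cartier divisors on
$S$ with the same restriction to $S\cap Y$. Apply Lemma \ref{kummer} to their
difference.
\end{proof}

\begin{defn}
Let $x\in U$ be a closed point. A \emph{lift} of $x$ is a curve $Z(a)$ with
$(t,a)=\fm$. Lifts exist because $A/(t)$ is regular, and each is the spectrum of
a discrete valuation ring with prime element $t$. By Proposition \ref{rigid},
sending a point to the class of any lift defines a homomorphism
\[ \lambda:Z_0(U)\longrightarrow\CH_1(X)/n , \]
which is compatible with shrinking $U$ (cf.\ \cite[\S4]{KEW}).
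\end{defn}

The class of a lift $Z(a)$ is the product of the classes of the divisors
$a_i=0$. Its restriction to $Y$ is therefore the class of $x$. We obtain a
commutative diagram
\begin{equation}\label{square}
\begin{CD}
Z_0(U) @>{\lambda}>> \CH_1(X)/n\\
@V{\cl_U}VV @VV{\rho}V\\
H^{2d}_c(U,\Lam(d)) @>{j_*}>> H^{2d}(Y,\Lam(d)),
\end{CD}
\end{equation}
where $j:U\to Y$ is the inclusion, and $\rho$ is $\rho_X$ followed by the
isomorphism in (A).

The pair $(\bP^N_X,\bP^N_U)$ satisfies the same hypotheses as $(X,U)$. Let
$\lambda'$ be its lifting map and $q:\bP^N_X\to X$ the projection.

\begin{lem}\label{push}
We have $q_*\lambda'=\lambda q_*$.
\end{lem}

\begin{proof}
Let $x'\in\bP^N_U$ be a closed point over $x$, and $L=Z(a)$ a lift of $x$.
Append to $a$ elements which give regular parameters of the fiber $\bP^N_x$ at
$x'$. This defines a lift $L'$ of $x'$ which is finite over $L$. Since $t$ is a
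prime element on both curves, $L'\to L$ has degree $[\kappa(x'):\kappa(x)]$.
\end{proof}

\section{Generation by lifts}\label{sect3}

For perfect $F$, the next result is obtained in \cite{KEW} and \cite{BK} from
Bertini theorems over $R$ and the moving lemma of \cite{GLL}. We derive it from
Proposition \ref{rigid}, and the only cycles we move are divisors.

\begin{prop}\label{generate}
The map $\lambda$ is surjective.
\end{prop}

We first prove the moving lemma that we need.

\begin{lem}\label{moving}
Every curve $Z$ on $X$ is rationally equivalent to a combination of horizontal
curves. If $Z$ is regular and horizontal, these can be chosen disjoint from $D$.
\end{lem}

\begin{proof}
Let $\pi:\tX\to X$ be the blow-up along $Z$, with exceptional divisor $E$, and
put $M:=\cO(E)$. As in \cite[\S4.3]{Ful}, we have
\[ \pi_*\bigl(c_1(M)^d\cap[\tX]\bigr)
   =\pi_*\bigl(c_1(M)^{d-1}\cap[E]\bigr)=(-1)^{d-1}[Z]. \]
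Indeed, the middle term is defined in $\CH_1(Z)=\bZ\cdot[Z]$. It can be computed
over the generic point of $Z$, where $E$ is $\bP^{d-1}$ and $M$ is $\cO(-1)$.

A finite subset of $\tX$ lies in an affine open, so $M$ has a rational section
which is a generator at any finitely many given points. Given a cycle $\gamma$
and finitely many closed subsets $P\subset\tX$, apply this to the generic points
of the support $|\gamma|$ and of the sets $|\gamma|\cap P$. We get a
representative of $c_1(M)\cap\gamma$ whose support meets each $P$ in a nowhere
dense subset of $|\gamma|\cap P$. After $d$ steps, $c_1(M)^d\cap[\tX]$ is
represented by a $1$-cycle which meets each $P$ in dimension at most $\dim P-d$,
and misses $P$ if $\dim P<d$.

Taking $P=\pi^{-1}(Y)$, of dimension $d$, gives the first assertion. If $Z$ is
regular and horizontal, it meets $D$ in at most one point, and the fiber of
$\pi$ there is $\bP^{d-1}$. So $\dim\pi^{-1}(D)\le d-1$, and we add
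$\pi^{-1}(D)$ to the list of subsets $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generate}]
We show that the class of a curve $Z$ lies in the image of $\lambda$, for all
pairs $(X,U)$ at once.

(i) \emph{$Z$ is regular and horizontal, with closed point $x\in U$.} Here
$Z=Z(b)$, where $b$ is part of a regular system of parameters of
$A=\cO_{X,x}$. The ring $A/(t,b)$ is a quotient of a discrete valuation ring,
of some finite length $m$. If $m=1$, then $Z$ is a lift. Otherwise choose
$u_d\in\fm$ generating the maximal ideal of $A/(t,b)$, and complete $t,u_d$ to
regular parameters $t,u_1,\dots,u_d$ of $A$. Subtracting multiples of $u_d$, we
may assume $u_1,\dots,u_{d-1}\in(t,b)$. As $A/(t,u_1,\dots,u_{d-1})$ is a
discrete valuation ring, $(t,b)=(t,u_1,\dots,u_{d-1},u_d^m)$. Proposition
\ref{rigid} now gives
\[ [Z]=[Z(u_1,\dots,u_{d-1},u_d^m)]=m\,\lambda(x). \]

(ii) \emph{$Z$ is horizontal, with closed point in $U$.} We use Bloch's device.
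Since $R$ is excellent, the normalization $Z'$ of $Z$ is finite over $X$. It
therefore embeds over $X$ as a regular horizontal curve on some $\bP^N_X$, and
$q_*[Z']=[Z]$. Apply (i) to $Z'$, and then Lemma \ref{push}.

(iii) \emph{The general case.} A regular horizontal curve is covered by (ii) and
the second part of Lemma \ref{moving}. Normalizing as in (ii), we get all
horizontal curves. The first part of Lemma \ref{moving} then gives all curves.
\end{proof}

\section{Relations from curves}\label{sect4}

We next produce elements in the kernel of $\lambda$. The field $F$ is arbitrary
until Proposition \ref{boundary}.

\begin{lem}\label{relation}
Let $S\subset X$ be a closed subscheme and put $T:=S\cap Y$. Let $C$ be an open
subscheme of $T\cap U$ which is regular of pure dimension one. Assume that the
ideal of $S$ is generated by $d-1$ elements at each closed point of $C$. If
$z\in Z_0(C)$ and $\cl_C(z)$ maps to zero in $H^2(T,\Lam(1))$, then
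$\lambda(z)=0$.
\end{lem}

\begin{proof}
At a closed point $x\in C$, let $a_1,\dots,a_{d-1}$ be equations of $S$, and let
$a_d\in\cO_{X,x}$ lift a prime element of $\cO_{C,x}$. Then $L_x:=Z(a)$ is a
lift of $x$. It is a Cartier divisor on $S$ which restricts to the divisor $x$
on $T$. If $z=\sum m_x[x]$, apply Lemma \ref{kummer} to $E=\sum m_xL_x$.
\end{proof}

\begin{cor}\label{curves}
Let $g:C\to U$ be a morphism from a connected regular curve over $F$, and
$\varSigma$ a finite non-empty set of closed points of $C$. Then $\varSigma$ has
an open neighborhood $C'\subset C$ such that $\lambda g_*$ vanishes on
$\Ker(\cl_{C'})$.
\end{cor}

\begin{proof}
Since $C$ is quasi-projective, $g$ factors through an immersion $C\to\bP^N_U$.
By Lemma \ref{push} we may assume that $g$ is an immersion. At each point of
$\varSigma$ the ideal of $C$ in $Y$ has $d-1$ generators. By the Chinese
remainder theorem and Nakayama's lemma, the same holds in the semi-local ring
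$\cO_{Y,\varSigma}$. Lift such generators to
$a_1,\dots,a_{d-1}\in\cO_{X,\varSigma}$, and let $S$ be the schematic closure of
their zero scheme in $X$. On a neighborhood of $\varSigma$, the scheme $S$ is
cut out by the $a_i$, and $S\cap Y$ coincides with $C$. So Lemma \ref{relation}
applies to a neighborhood $C'$ of $\varSigma$ in $C$.
\end{proof}

\begin{prop}\label{boundary}
Assume that $F$ is finite. Every element of the kernel of
$j_*:H^{2d}_c(U,\Lam(d))\to H^{2d}(Y,\Lam(d))$ has the form $\cl_U(z)$ with
$\lambda(z)=0$.
\end{prop}

\begin{proof}
Let $D'$ be the largest open subscheme of $D$ which is smooth of pure dimension
$d-1$. Choose a set $\varSigma$ consisting of one closed point on each component
of $D'$, and embed $X$ in $\bP^N_R$. Applying (E) $d-1$ times, we find forms
$f_1,\dots,f_{d-1}$ over $F$ which cut out a smooth curve $C$ on $U$, and which
give regular parameters of $D'$ at each point of $\varSigma$. (If $d=1$ there
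are no forms.) Lift them to forms over $R$. Let $S\subset X$ be the zero scheme
of the lifts, and put $T:=S\cap Y$. Then $T\cap U=C$, and the points of
$\varSigma$ are isolated in $T\cap D$.

The product of the classes of the hypersurfaces $f_i=0$ is an element of
$H^{2d-2}_T(Y,\Lam(d-1))$, that is, a morphism
$\Lam_T\to\Lam_Y(d-1)[2d-2]$ in the derived category of sheaves of
$\Lam$-modules on $Y$. Tensor it with the exact sequence of flat sheaves
$0\to j_!\Lam(1)\to\Lam_Y(1)\to\Lam_D(1)\to0$. This gives the vertical maps in a
diagram with exact rows, commutative up to sign:
\[
\begin{CD}
H^1(T\cap D,\Lam(1)) @>>> H^2_c(C,\Lam(1)) @>>> H^2(T,\Lam(1))\\
@V{\alpha}VV @V{\beta}VV @.\\
H^{2d-1}(D,\Lam(d)) @>>> H^{2d}_c(U,\Lam(d)) @>{j_*}>> H^{2d}(Y,\Lam(d)).
\end{CD}
\]
Since the $f_i$ are equations of $C$ in $U$, we have $\beta\cl_C=\cl_U$ on
$Z_0(C)$.

We claim that $\alpha$ is surjective. By the choice of the $f_i$, its
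restriction to the direct summand given by $\varSigma$ is the composite
\[ \bigoplus_{y\in\varSigma}H^1(y,\Lam(1))\xrightarrow{\ \text{Gysin}\ }
   H^{2d-1}_c(D',\Lam(d))\longrightarrow H^{2d-1}(D,\Lam(d)). \]
By (C), the first arrow is dual to the restriction
$H^0(D',\Lam(-1))\to\bigoplus_yH^0(y,\Lam(-1))$. This restriction is injective,
because $\varSigma$ meets every component of $D'$. The second arrow is
surjective by (A), because $\dim(D-D')\le d-2$. This proves the claim.

It follows that an element of $\Ker(j_*)$ equals $\beta(\xi)$ for some $\xi$
which maps to zero in $H^2(T,\Lam(1))$. By (D) we can write $\xi=\cl_C(z)$. Then
$\beta(\xi)=\cl_U(z)$, and $\lambda(z)=0$ by Lemma \ref{relation}.
\end{proof}

\section{Characters over a finite field}\label{sect5}

In this section $F$ is finite and $W$ is a smooth variety. A homomorphism
$\psi:Z_0(W)\to\Lam$ is called a \emph{character} if there is
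$\omega\in H^1(W,\Lam)$ with $\psi(x)=\omega(\Frob_x)$ for all closed points
$x$. If $W$ has pure dimension $\ge1$, then by (C) and (D) the class $\omega$ is
unique, and it exists if and only if $\psi$ vanishes on $\Ker(\cl_W)$.

The pull-back of $\psi$ along $g:W'\to W$ is $\psi_{W'}:=\psi g_*$. For
characters this corresponds to the pull-back of $\omega$. We say that $\psi$ is
a \emph{character on curves} if $\psi_C$ is a character for every morphism
$C\to W$ from a smooth curve. This property is preserved by pull-back.

\begin{prop}\label{wiesend}
Let $W$ be connected of positive dimension, and let $\psi$ be a character on
curves. Then the restriction of $\psi$ to some dense open subscheme of $W$ is a
character.
\end{prop}

The method is Wiesend's \cite{Wi}: first trivialize $\psi$, then descend. We
adapt the account of Kerz and Schmidt \cite{KS}, which treats a far more general
situation.

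\begin{lem}\label{trivial}
If $W$ is non-empty and $\psi$ is a character on curves, there is an \'etale
morphism of varieties $\tW\to W$ with $\tW\neq\emptyset$ and $\psi_{\tW}=0$.
\end{lem}

\begin{proof}
We may assume that $W$ is connected, and we argue by induction on $e=\dim W$. If
$e=0$, a field extension of degree $n$ will do. Let $e\ge1$. After shrinking
$W$, there is a smooth morphism $W\to\bA^{e-1}_F$ of relative dimension one. Let
$W_K$ be its fiber over a separable closure $K$ of the function field of
$\bA^{e-1}_F$. The group $H^1(W_K,\Lam)$ is finite, so it pulls back to zero on
some connected finite \'etale cover of a component of $W_K$. This cover has a
$K$-point, being smooth over a separably closed field.

Spreading out, we obtain a connected variety $B$, \'etale over $\bA^{e-1}_F$,
and morphisms
\[ \tW\xrightarrow{\ u\ }W':=W\times_{\bA^{e-1}}B\xrightarrow{\ f\ }B . \]
Here $u$ is \'etale, and $h:=fu$ has geometrically connected fibers and a section
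$s$. For a geometric point $\bar b$ of $B$, consider
\begin{equation}\label{fibers}
u^*:H^1(W'_{\bar b},\Lam)\longrightarrow H^1(\tW_{\bar b},\Lam).
\end{equation}
It is Poincar\'e dual to the stalk at $\bar b$ of the trace map
$R^1h_!\Lam(1)\to R^1f_!\Lam(1)$. The latter is a map of constructible sheaves
which vanishes at the generic point. After shrinking $B$, we may therefore
assume that \eqref{fibers} is zero for all $\bar b$. By induction, after a
further \'etale base change on $B$, we may also assume that the pull-back of
$\psi_{\tW}$ along $s$ is zero.

Let $b\in B$ be a closed point. On the curve $W'_b$, the pull-back of $\psi$ is
given by a class $\omega$. By the vanishing of \eqref{fibers}, $u^*\omega$ dies
on $\tW_{\bar b}$. As $\tW_{\bar b}$ is connected, $u^*\omega$ comes from
$H^1(b,\Lam)$. It also vanishes at the $\kappa(b)$-rational point $s(b)$, so it
is zero. Every closed point of $\tW$ lies on some $\tW_b$, whence
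$\psi_{\tW}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wiesend}]
Take $\tW\to W$ as in Lemma \ref{trivial}. Shrinking $W$ and passing to a Galois
closure of a component of $\tW$, we may assume that $W$ is affine and that
$\tW\to W$ is a connected finite \'etale Galois cover, with group $G$. By (D),
choose a finite set $\varSigma$ of closed points of $W$ whose Frobenius classes
cover $G$.

Let $x\in W$ be any closed point. Applying (E) repeatedly over the field of
constants of $W$, we find a smooth connected curve $C\subset W$ through
$\varSigma\cup\{x\}$. The image of $\pi_1(C)$ in $G$ meets every conjugacy
class. It is thus all of $G$, since the conjugates of a proper subgroup cannot
cover a finite group. Let $\omega:\pi_1(C)\to\Lam$ be the homomorphism giving
$\psi_C$. Its pull-back to $\tW\times_WC$ vanishes on all Frobenius elements, so
is zero by (D). Hence $\omega$ factors through a homomorphism $G\to\Lam$, which
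sends $\Frob_y$ to $\psi(y)$ for all $y\in\varSigma\cup\{x\}$. The values at
$\varSigma$ already determine this homomorphism, so it does not depend on $x$.
Thus $\psi$ is a character.
\end{proof}

\section{Proof of main theorem}\label{sect6}

We prove Theorem \ref{main} by showing that the map $\rho$ in \eqref{square} is
bijective.

\medskip\noindent
{\bf Step 1.} \emph{Surjectivity.} The map $\cl_U$ is surjective by (B) or (D).
The map $j_*$ is surjective because $H^{2d}(D,\Lam(d))=0$ by (A). Hence $\rho$
is surjective.

\medskip\noindent
{\bf Step 2.} \emph{Injectivity for separably closed $F$.} Here
$H^{2d-1}(D,\Lam(d))$ vanishes as well, so $j_*$ is bijective. By Proposition
\ref{generate} it suffices to show that $\lambda$ vanishes on $\Ker(\cl_U)$. By
(B), this follows if $\lambda(x)/\deg(x)$ is constant on each component of $U$.

Two closed points $x_1,x_2$ of a component lie on an irreducible curve in $U$.
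This is the lemma in \cite[\S6]{Mu}; passing to the algebraic closure of $F$
does not change the topology. Let $g:C\to U$ be the normalization of the curve,
and $y_i\in C$ a point over $x_i$. The cycle $\deg(y_2)[y_1]-\deg(y_1)[y_2]$ has
degree zero. By (B) and Corollary \ref{curves}, it is killed by $\lambda g_*$.
Dividing by the unit $\deg(y_1)\deg(y_2)$ gives
$\lambda(x_1)/\deg(x_1)=\lambda(x_2)/\deg(x_2)$.

\medskip\noindent
{\bf Step 3.} \emph{Injectivity for finite $F$.} Homomorphisms to $\Lam$
separate the elements of any $\Lam$-module. So it suffices to show that every
homomorphism $\chi:\CH_1(X)/n\to\Lam$ vanishes on $\Ker(\rho)$. Put
$\psi:=\chi\lambda$.

Let $C\to U$ be a morphism from a smooth connected curve. By Corollary
\ref{curves}, $\psi_C$ is a character on a neighborhood of each closed point. By
uniqueness on overlaps, these characters define one homomorphism on the absolute
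Galois group of $F(C)$, and it is unramified at every point of $C$. Thus $\psi$
is a character on curves. Apply Proposition \ref{wiesend} to each component of
$U$. After shrinking $U$, we may assume that $\psi$ vanishes on $\Ker(\cl_U)$.
Recall that Propositions \ref{generate} and \ref{boundary} hold for every $U$.

Now let $\gamma\in\Ker(\rho)$. By Proposition \ref{generate},
$\gamma=\lambda(z)$ for some $z\in Z_0(U)$. By \eqref{square}, $\cl_U(z)$ lies
in $\Ker(j_*)$. Proposition \ref{boundary} gives $z'$ with $\cl_U(z')=\cl_U(z)$
and $\lambda(z')=0$. Therefore $\chi(\gamma)=\psi(z-z')=0$. \qed

\section{Application to zero-cycles}\label{sect7}

\begin{thm}[{\bf Theorem \ref{finiteintro}}]\label{finite}
Let $R$ be the ring of integers of a $p$-adic field $k$, and assume that the
generic fiber $V$ of $X$ is smooth and geometrically integral.
\begin{enumerate}
\item[(1)] The order of $A_0(V)/n$ is bounded as $n$ runs through the integers
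prime to $p$.
\item[(2)] $A_0(V)$ splits as a finite group plus a $p'$-divisible group.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U_1,\dots,U_r$ be the components of $U$, and let $\varPi$ be the maximal
prime-to-$p$ quotient of $\prod_i\pi_1^{\mathrm{ab}}(U_i)$. By Katz--Lang
\cite[Theorem 1]{KL}, for a smooth connected variety over a finite field, the
kernel of the degree map $\pi_1^{\mathrm{ab}}\to\widehat\bZ$ is the product of a
finite group and a pro-$p$ group. So the subgroup of $\varPi$ generated by the
Frobenius elements maps to $\bZ^r$ with finite kernel. It is therefore generated
by the Frobenius elements of a finite set $\varSigma$ of closed points.

Let $n$ be any integer prime to $p$. By (C) and (D), the classes of the points
of $\varSigma$ generate $H^{2d}_c(U,\bZ/n\bZ(d))=\varPi/n$. By \eqref{square},
Theorem \ref{main} and the surjectivity of $j_*$, fixed lifts of these points
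generate $\CH_1(X)/n$. The generic points of the lifts thus generate the
quotient $\CH_0(V)/n$. By the Bertini theorem over $k$ \cite[Theorem 7]{AK},
these finitely many closed points of $V$ lie on a smooth projective
geometrically connected curve $\varGamma\subset V$. So
$\CH_0(\varGamma)/n\to\CH_0(V)/n$ is surjective, with $\varGamma$ independent of
$n$. Since $\CH_0\simeq A_0\oplus\bZ$ for both varieties, we get
\[ \#\bigl(A_0(V)/n\bigr)\le\#\bigl(A_0(\varGamma)/n\bigr). \]

Let $J$ be the Jacobian of $\varGamma$. By Mattuck \cite{Ma}, $J(k)$ has a
subgroup $M$ of finite index isomorphic to $R^{\dim J}$. If $m$ is the degree of
a closed point of $\varGamma$, then $mJ(k)\subset A_0(\varGamma)\subset J(k)$.
Hence the $p'$-divisible group $mM$ has finite index in $A_0(\varGamma)$. This
index bounds the order of $A_0(\varGamma)/n$, which proves (1).

For (2), put $Q:=A_0(V)$ and choose $n_0$ prime to $p$ such that $Q/n_0$ has
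maximal order. For $n$ prime to $p$, the surjection $Q/nn_0\to Q/n_0$ is then
bijective. Thus $n_0Q$ is $p'$-divisible. As $Q/n_0$ is finite of order prime to
$p$, we have $\mathrm{Ext}^1_\bZ(Q/n_0,n_0Q)=0$, and so
$Q\simeq Q/n_0\oplus n_0Q$.
\end{proof}

\end{document}
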